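\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\sj}{\mathsf{j}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Invariants of genus 4 curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
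Bouchet proved that in characteristic $0$ the algebra of invariants of bicubic forms, which classifies the genus $4$ curves on a smooth quadric, has $65$ generators. We study this algebra in arbitrary characteristic $p$. It is Cohen--Macaulay if and only if $p\neq 2,3$. In that case it has the same Hilbert series as in characteristic $0$, and it is generated by explicit contractions of degree at most $96$. In every characteristic, $2$ and $3$ included, we give explicit invariants which classify the non-hyperelliptic curves of genus $4$, on the smooth quadric as well as on the cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The invariants of curves of small genus were first computed over $\mathbb{C}$, and carrying them to characteristic $p>0$ has each time been a problem of its own. Igusa solved it in genus $2$~\cite{igusa}. Geyer studied binary forms of degree less than $p$~\cite{geyer}. For plane quartics, Bouchet proved that the Dixmier--Ohno invariants remain generators when $p>13$~\cite[Appendix]{blrs}, using good filtrations and the systems of parameters of~\cite{lllr}.
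\medskip

A non-hyperelliptic curve of genus $4$ lies on a unique quadric, of rank $4$ or $3$. In characteristic $0$, Bouchet~\cite{bouchet} classified these curves by $65$ invariants of degree at most $18$ in the first case, and by the $60$ invariants of Olive~\cite{olive} in the second. He then showed how to reconstruct a generic curve~\cite{recon}. We know of no such classification in a given positive characteristic, and the survey~\cite{blrs} lists even the search for systems of parameters as open.
\medskip

We describe the algebra of~\cite{bouchet} for all $p\geq5$, show that its structure changes for $p=2$ and $3$, and classify the curves for all $p$. Our proofs are done by hand. The only machine computations we rely on are the Hilbert series and the generators found in~\cite{bouchet} in characteristic $0$.
\medskip

Section~\ref{sec:geometry} translates the classification into algebra, and Section~\ref{sec:tools} collects general tools. Curves of rank $4$ are treated in Section~\ref{sec:rank4}, and curves of rank $3$ in Section~\ref{sec:rank3}.
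\bigskip

Throughout, $K$ is an algebraically closed field of characteristic $p\geq0$. We write the elements of the space $V_n$ of binary forms of degree $n$ as polynomials of degree at most $n$ in one variable. A bicubic form is an element
\[f=\sum_{0\leq i,j\leq3}b_{ij}x^iu^j\]
of $W_3=V_3\otimes V_3$. The group $H=\SL_2\times\SL_2$ acts on $W_3$, and so does $G=H\rtimes\langle\sigma\rangle$, where $\sigma$ exchanges $x$ and $u$. The conjugate of an $H$-invariant $I$ is $I^\sigma(f)=I(\sigma f)$.

If $p\neq2,3$, we view $f$ as a tensor in $V_1^{\otimes3}\otimes V_1^{\otimes3}$. Let $\gamma,\gamma'$ be oriented $3$-regular multigraphs on the same $d$ vertices. Put a copy of $f$ at each vertex, and use the determinant on $V_1$ to contract the $x$-indices along the edges of $\gamma$ and the $u$-indices along those of $\gamma'$. The result is an $H$-invariant $[\gamma,\gamma']$ of degree $d$, with coefficients in $\ZZ[1/6]$ and with conjugate $[\gamma',\gamma]$.
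\medskip

Our results are the following.

\begin{theorem*}[see Proposition~\ref{prop:span} and Theorems~\ref{thm:null} and~\ref{thm:gen}]
Let $p\neq2,3$. The algebra $K[W_3]^G$ is generated by the invariants $[\gamma,\gamma']+[\gamma',\gamma]$ of degree at most $96$, and its Hilbert series does not depend on $p$. It needs at least $65$ generators, and exactly $65$ for all but finitely many $p$. The nullcone is the zero set of the invariants of Table~\ref{tab:inv}, which have degree at most $14$, and of their conjugates.
\end{theorem*}

\begin{theorem*}[see Theorem~\ref{thm:cm}]
The algebra $K[W_3]^G$ is Cohen--Macaulay if and only if $p\neq2,3$.
\end{theorem*}

\begin{theorem*}[see Theorems~\ref{thm:rank4} and~\ref{thm:rank3}]
In every characteristic and for each of the two ranks, the non-hyperelliptic curves of genus $4$ are classified by the coefficients of one explicit characteristic polynomial.
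\end{theorem*}

One would like to know that the $65$ invariants of~\cite{bouchet}, or $65$ others, generate for every $p\geq5$. We do not prove this. We reduce it to a finite computation over $\ZZ[1/6]$, which we have not carried out. For $p=2,3$ we obtain generators only after inverting the discriminant and extracting $p$-th roots.

\section{Geometry of the problem}\label{sec:geometry}

The canonical model of a non-hyperelliptic curve $\CC$ of genus $4$ is the intersection of a unique quadric with a cubic. We say that $\CC$ has rank $4$ if the quadric is smooth. Otherwise the quadric is a cone over a smooth conic, $\CC$ avoids its vertex, and we say that $\CC$ has rank $3$. Isomorphisms of curves extend uniquely to the quadrics. This gives the following dictionary, as in~\cite[Sections 2, 4.1 and 5]{bouchet}, whatever the characteristic.
\medskip

A curve of rank $4$ is the zero locus in $\PP^1\times\PP^1$ of a smooth form $f\in W_3$. Two smooth forms define isomorphic curves if and only if $f'\in G(cf)$ for some $c\in K^\times$. The singular forms are the image of a vector bundle over $\PP^1_\ZZ\times\PP^1_\ZZ$, so they form a closed irreducible subset of $\mathbb{A}^{16}_\ZZ$. In every characteristic they are therefore the zeros of the discriminant $\Delta$, normalized to be a primitive integral polynomial. It is a $G$-invariant of degree $34$.
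\medskip

A curve of rank $3$ is the zero locus in $\PP(1,1,2)$ of a smooth form
\[f=w^3+f_2w^2+f_4w+f_6,\qquad f_k\in V_k.\]
The group $\SL_2\ltimes V_2$ acts on these forms, with $q\in V_2$ acting by $w\mapsto w+q$. We give $f_{2k}$ the degree $k$, and write $c*f$ for the form with coefficients $c^kf_{2k}$. Two smooth forms define isomorphic curves if and only if $f'$ lies in the orbit of $c*f$ for some $c\in K^\times$.

\section{Preliminaries}\label{sec:tools}

\subsection{Good filtrations}

A module over a connected reductive group is \emph{good} if it has a filtration by dual Weyl modules. In characteristic $0$ every module is good. We use the following facts on finite-dimensional modules; see~\cite[II.4]{jantzen} for the first two.
\begin{enumerate}
\item[(a)] A module $M$ is good if and only if $\mathrm{Ext}^1(X,M)=0$ for all Weyl modules $X$. In particular $H^1$ of a good module vanishes. The space $\mathrm{Hom}(X,M)$ consists of the highest weight vectors of $M$ of the corresponding weight.
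\item[(b)] Goodness is preserved by extensions, direct summands, tensor products and cokernels of injective maps.
\item[(c)] Up to a twist by the determinant, a dual Weyl module of $\GL(E)$ has a finite left resolution by sums of direct summands of tensor products of exterior powers of $E$~\cite{donkin}.
\item[(d)] The module $\Sym^d(E\otimes F)$ is good for $\GL(E)\times\GL(F)$~\cite{abw}.
\end{enumerate}

\begin{theorem}[Hashimoto~\cite{hashimoto}; Hochster--Roberts~\cite{hr} if $p=0$]\label{thm:hashimoto}
Let $V$ be a representation of a connected reductive group $\Gamma$. If every $K[V]_d$ is good, then $K[V]^\Gamma$ is Cohen--Macaulay.
\end{theorem}

Good filtrations are applied to degree bounds in~\cite{dm}. The next lemma is an instance of a known property of principal $\SL_2$-subgroups, see~\cite{hm}.

\begin{lemma}\label{lem:restrict}
If $p\neq2,3$, every good module for $\GL(V_3)\times\GL(V_3)$ is good for $H$.
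\end{lemma}

\begin{proof}
It suffices to treat one factor. The $\SL_2$-module $V_3$ is a dual Weyl module. Since $4!$ is invertible, each $\Lambda^kV_3$ is a direct summand of $V_3^{\otimes k}$, hence good. We conclude by (b) and (c).
\end{proof}

\subsection{A degree bound}

The following is a weighted form of the classical bound of Macaulay and Lazard~\cite{lazard}.

\begin{lemma}\label{lem:koszul}
Let $R$ be a Cohen--Macaulay graded algebra of dimension $s$ with $R_0=K$, whose Hilbert series is a rational function of degree $a$. Let $g_1,\ldots,g_l$ be homogeneous of degrees $e_1\geq\cdots\geq e_l>0$, and suppose that they generate an ideal with radical $R_+$. Then this ideal contains $R_d$ for all $d>a+e_1+\cdots+e_s$.
\end{lemma}

\begin{proof}
The only non-zero local cohomology module of $R$ at $R_+$ is $L=H^s_{R_+}(R)$, and it vanishes in degrees greater than $a$. Tensor the Koszul complex $\mathcal{K}$ of the $g_i$ with the \v{C}ech complex of $R_+$. As $\mathcal{K}$ has homology of finite length, the two spectral sequences give $H_0(\mathcal{K})\simeq H_s(\mathcal{K}\otimes L)$. The right side is a subquotient of a sum of modules $L(-e_{i_1}-\cdots-e_{i_s})$ with $i_1<\cdots<i_s$.
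\end{proof}

\subsection{An obstruction to the Cohen--Macaulay property}

The next argument is due to Kemper~\cite{kemper}, who gave it for linear actions.

\begin{lemma}\label{lem:kemper}
Let $p>0$, and let a finite group $\Gamma$ act on $S=K[[\tau_1,\ldots,\tau_n]]$ by $K$-automorphisms. Suppose that the fixed locus of every $g\neq1$ has codimension at least $3$, and that there is a non-zero homomorphism $\phi:\Gamma\to\mathbb{F}_p$. Then $S^\Gamma$ is not Cohen--Macaulay.
\end{lemma}

\begin{proof}
The ideal of traces $\mathrm{Tr}(S)\subset S^\Gamma$ annihilates $H^1(\Gamma,S)$. It is proper because $p$ divides $|\Gamma|$, and it has height at least $3$ because the action is free outside the fixed loci. If $S^\Gamma$ is Cohen--Macaulay, this ideal contains a sequence $a_1,a_2,a_3$ which is regular in both $S^\Gamma$ and $S$.

Write $a_i\phi(g)=gb_i-b_i$ with $b_i\in S$. The elements $v_{ij}=a_ib_j-a_jb_i$ are invariant, and $a_1v_{23}-a_2v_{13}+a_3v_{12}=0$. Hence $v_{12}=a_1c_2-a_2c_1$ with $c_1,c_2\in S^\Gamma$. This reads $a_1(b_2-c_2)=a_2(b_1-c_1)$, so $b_1-c_1=a_1h$ for some $h\in S$. It follows that $\phi(g)=gh-h$ for all $g$. Evaluating at the closed point gives $\phi=0$, a contradiction.
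\end{proof}

\subsection{Frames}\label{sec:frames}

Let $\Gm$ act diagonally on $K^m$ with weights of absolute value at most $6$. Let $\mu_1,\ldots,\mu_N$ be the non-constant monomials of weight $0$ and degree at most $12$. Call a vector \emph{mixed} if it has a non-zero coordinate of positive weight and one of negative weight.

\begin{lemma}\label{lem:torus}
The $\mu_k$ generate the algebra of $\Gm$-invariants, and they separate the orbits of mixed vectors.
\end{lemma}

\begin{proof}
Take an indecomposable monomial of weight $0$ and degree at least $2$. Order its factors by choosing one of positive weight when the partial sum of the weights is $\leq0$, and one of negative weight otherwise. The partial sums are distinct and lie in $[-5,6]$, so the degree is at most $12$. Finally, orbits of mixed vectors are closed, hence separated by invariants.
\end{proof}

\begin{definition}
Let an algebraic group $\Gamma$ act on a variety $U$. A \emph{system of frames} of degree $n$ is an equivariant finite flat map $\pi:Y\to U$ of degree $n$, together with locally defined morphisms $z:Y\to K^m$ which agree on overlaps up to $\Gm$. We require that:
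\begin{enumerate}
\item[(F1)] every $z(y)$ is mixed, and its $\Gm$-orbit depends only on the $\Gamma$-orbit of $y$;
\item[(F2)] the $\Gm$-orbit of $z(y)$ determines the $\Gamma$-orbit of $\pi(y)$.
\end{enumerate}
The $\mu_k\circ z$ are then regular functions on $Y$. For $f\in U$, we let $\chi_f(Z_0,\ldots,Z_N)$ be the determinant of multiplication by $Z_0-\sum_kZ_k\,\mu_k\circ z$ on the $n$-dimensional algebra of functions on $\pi^{-1}(f)$.
\end{definition}

Thus $\chi_f$ is the Chow form of a finite cycle, a device which goes back to Noether's treatment of finite groups.

\begin{prop}\label{prop:frames}
The coefficients of $\chi_f$ are regular invariant functions on $U$. If $\chi_f$ and $\chi_{f'}$ have a common factor, then $f'\in\Gamma f$.
\end{prop}

\begin{proof}
The coefficients are regular because $\pi$ is finite and flat. The polynomial $\chi_f$ is the product of the linear forms $Z_0-\sum Z_k\mu_k(z(y))$ over the points $y\in\pi^{-1}(f)$, counted with multiplicity. So it is invariant by (F1). A common factor gives points $y,y'$ above $f,f'$ at which all the $\mu_k$ agree. We conclude by Lemma~\ref{lem:torus} and (F2).
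\end{proof}

\section{Case of rank $4$}\label{sec:rank4}

In Sections~\ref{sec:span} to~\ref{sec:gen} we assume that $p\neq2,3$.

\subsection{Hilbert series and a spanning set}\label{sec:span}

By~\cite[Sections 4.2 and 4.4]{bouchet}, in characteristic $0$ the Hilbert series of $K[W_3]^H$ and $K[W_3]^G$ are $P_1/Q$ and $P_2/Q$, where $\deg P_1=58$,
\begin{align*}
Q&=(1-t^2)(1-t^4)^2(1-t^6)^2(1-t^8)^2(1-t^{10})(1-t^{12})(1-t^{14}),\\
P_2&=1+t^6+2t^8+6t^{10}+10t^{12}+14t^{14}+23t^{16}+33t^{18}+O(t^{20}).
\end{align*}
Thus $K[W_3]^H$ has dimension $10$, and its Hilbert series has degree $-16$.

\begin{prop}\label{prop:span}
The algebras $K[W_3]^H$ and $K[W_3]^G$ are spanned by the $[\gamma,\gamma']$ and by the $[\gamma,\gamma']+[\gamma',\gamma]$ respectively. They are Cohen--Macaulay. They are obtained by base change from the algebras of invariants with coefficients in $\ZZ[1/6]$, so their Hilbert series are $P_1/Q$ and $P_2/Q$.
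\end{prop}

\begin{proof}
Consider the exact sequence of $\GL(V_3)\times\GL(V_3)$-modules
\[0\to M\to (W_3^*)^{\otimes d}\to K[W_3]_d\to0.\]
Its last two terms are good by (b) and (d). The highest weight vectors of $K[W_3]$ are, up to scalars, the products of the four leading minors of the matrix $(b_{ij})$. A minor of size $k\leq4$ is $1/k!$ times the image of a highest weight vector of $(W_3^*)^{\otimes k}$, namely the tensor product of two antisymmetric tensors. So all highest weight vectors lift, and $M$ is good by (a).

By Lemma~\ref{lem:restrict}, all three terms are good for $H$. Hence $K[W_3]^H$ is Cohen--Macaulay by Theorem~\ref{thm:hashimoto}. Moreover $H^1(H,M)=0$, so every invariant of degree $d$ comes from an invariant of $(W_3^*)^{\otimes d}$. Now $V_3$ is a direct summand of $V_1^{\otimes3}$, and in every characteristic the $\SL_2$-invariants of a tensor power of $V_1$ are spanned by complete contractions~\cite{dcp}. So the $[\gamma,\gamma']$ span $K[W_3]^H$.

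The projector $(1+\sigma)/2$ gives the spanning set of $K[W_3]^G$. It also shows that this algebra is a direct summand of its finite extension $K[W_3]^H$, hence Cohen--Macaulay.

The invariants with coefficients in $\ZZ[1/6]$ form a saturated submodule of $\ZZ[1/6][W_3]$, so the base change map is injective. It is surjective because the spanning sets are defined over $\ZZ[1/6]$.
\end{proof}

\subsection{Equations for the nullcone}

The groups $G$ and $H$ have the same nullcone. In~\cite{bouchet}, its equations are checked by radical computations in characteristic $0$. We use different equations, for which a direct argument works whenever $p\neq 2,3$.

\subsubsection{Covariants}

We write elements of $V_1^{\otimes n}$ as polynomials of degree at most $1$ in each of $x_1,\ldots,x_n$. For $n\leq4$ we embed $V_n$ in $V_1^{\otimes n}$ by sending $x^k$ to $\binom nk^{-1}$ times the $k$-th elementary symmetric polynomial. Let $\langle\ ,\ \rangle$ be the $n$-th tensor power of the determinant. It pairs a monomial to $\pm1$ with the complementary monomial, and to $0$ with all others. In particular
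\begin{equation}\label{eq:eval}
\langle F,x_1\cdots x_n\rangle=\pm F(0).
\end{equation}
On $V_3$ it is a symplectic form, with $\langle1,x^3\rangle=1$ and $\langle x,x^2\rangle=-1/3$.

A quartic $q=\sum q_kx^k$ has a Hessian $\He(q)=4qq''-3q'^2\in V_4$, a quadratic invariant $\si(q)=12q_0q_4-3q_1q_3+q_2^2$, and a cubic invariant $\sj(q)$. Both invariants vanish if and only if $q$ is $\GL_2$-equivalent to $x^3$, $x^4$ or $0$.
\medskip

Write $f=\sum_ix^i\beta_i(u)$ and $\omega_{ik}=\langle\beta_i,\beta_k\rangle$. The bivector $\omega=\sum_{i<k}\omega_{ik}\,x^i\wedge x^k$ lies in $\Lambda^2V_3=K\oplus V_4$. Its two components are
\begin{align*}
I_2&=3\omega_{03}-\omega_{12}=\tfrac32\langle f,f\rangle=I_2^\sigma,\\
A&=\omega_{01}+2\omega_{02}x+(3\omega_{03}+\omega_{12})x^2+2\omega_{13}x^3+\omega_{23}x^4.
\end{align*}
Under this decomposition, the Pl\"ucker embedding identifies the Lagrangian planes of $V_3$ with the quadric $\{\si=0\}\subset\PP(V_4)$.

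Let $B=\He(A)$, and let $D\in V_1^{\otimes6}$ be the contraction of $A\otimes B$ along one index of each factor. If $A=x^3$, then $B=-3x^4$, and $D$ is a non-zero multiple of $x_1\cdots x_6$.
\medskip

A cubic $\alpha=\sum a_kx^k$ has the covariants
\begin{align*}
h&=(3a_0a_2-a_1^2)+(9a_0a_3-a_1a_2)x+(3a_1a_3-a_2^2)x^2\in V_2,\\
g&=3\alpha h'-2\alpha'h=(27a_0^2a_3-9a_0a_1a_2+2a_1^3)+\cdots\in V_3,\\
\disc\alpha&=a_1^2a_2^2-4a_0a_2^3-4a_1^3a_3-27a_0^2a_3^2+18a_0a_1a_2a_3.
\end{align*}
Write $t_k$ for $x^k$ viewed as a variable of $\Sym V_3$. A covariant $\Phi$ of degree $4$ of $\alpha$ extends to a linear map on $\Sym^4V_3$. This map sends a monomial $t^e$ to the coefficient of $a^e$ in $\Phi$, divided by the multinomial coefficient $\binom4e$. We apply these linear maps to
\[\delta=\disc(t_0\beta_0+t_1\beta_1+t_2\beta_2+t_3\beta_3)\in\Sym^4V_3,\]
with
\[\Phi=\alpha^{\otimes4},\qquad\alpha\otimes\alpha\otimes h,\qquad\alpha\otimes g,\qquad h^2,\qquad\disc\alpha.\]
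We obtain covariants $C_{12},C_8,C_6,C_4,C_0$ of degree $4$ in $f$, with $C_n\in V_1^{\otimes n}$ and $C_4\in V_4$. Note that $C_0(\alpha\otimes\beta)=\disc\alpha\,\disc\beta$.
\medskip

Finally, view $f$ as a $4\times4$ matrix. Its determinant is an invariant of degree $4$. Its third compound is a form $f^\#\in\Lambda^3V_3\otimes\Lambda^3V_3\simeq W_3$. Its second compound has a component $\kappa\in V_4\otimes V_4$. We set $I_6=(\tilde\sj\otimes\tilde\sj)(\kappa,\kappa,\kappa)$, where $\tilde\sj$ is the polarization of $\sj$. All the $H$-invariants of Table~\ref{tab:inv} are now defined.

\subsubsection{The initial part of $\delta$}

Give $t_k$ the order $k$. The \emph{initial part} of $\delta$ is the sum of its terms of least order.

\begin{lemma}\label{lem:initial}
Suppose that $f$ is not in the nullcone and that $\omega_{01}=\omega_{02}=\omega_{03}=\omega_{12}=0$. Then the initial part of $\delta$ is a non-zero multiple of one of
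\[t_0^4,\quad t_0^3t_1,\quad t_0^3t_2,\quad t_0^3t_3,\quad t_0t_1^3,\quad t_1^4,\quad t_1^3t_2,\quad t_1^3t_3,\quad t_0t_2^3.\]
\end{lemma}

\begin{proof}
A form whose monomials $x^iu^j$ all lie in one of the regions
\[i\geq2,\qquad j\geq2,\qquad i+2j\geq5,\qquad2i+j\geq5\]
is driven to $0$ by a diagonal one-parameter subgroup. So this does not happen for $f$. Put $c_j=\sum_ib_{ij}t_i$, so that $\delta=\disc(\sum c_ju^j)$. A cubic with zero discriminant is equivalent to $u^2$, $u^3$ or $0$. Being orthogonal to $u^2$ means having no term in $u$, and being orthogonal to $u^3$ means having no constant term.

If $\disc\beta_0\neq0$, we get $t_0^4$. There are three other cases.
\begin{itemize}
\item[$-$] Let $\beta_0=u^2$. Then $c_1=0$ and $\delta=-c_0(4c_2^3+27c_0c_3^2)$. As $c_0\neq0$, we get $t_0^3t_k$, where $k\geq1$ is the order of $c_0$.

\item[$-$] Let $\beta_0=u^3$. Then $c_0=0$ and $\delta=c_1^2(c_2^2-4c_1c_3)$. If $b_{11}\neq0$, we get $t_0t_1^3$. Otherwise $b_{21}\neq0$, for else $f$ lies in the region $i+2j\geq5$. Then $\omega_{12}=0$ gives $b_{12}=0$, and we get $t_0t_2^3$.

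\item[$-$] Let $\beta_0=0$, so that $\beta_1\neq0$. If $\disc\beta_1\neq0$, we get $t_1^4$. If $\beta_1=u^3$, then $b_{20}=0$ and $f$ lies in the region $2i+j\geq5$, which is excluded. If $\beta_1=u^2$, then $b_{21}=0$. We have $c_0\neq0$, for else $f$ lies in the region $i+2j\geq5$. The orders of $c_0,c_1,c_2,c_3$ are at least $2,3,1,2$, so all terms of $\delta$ other than $-4c_0c_2^3$ have order at least $8$. We get $t_1^3t_2$ or $t_1^3t_3$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{The equations}

\begin{theorem}\label{thm:null}
If $p\neq2,3$, the nullcone of $W_3$ is the zero set of the invariants of Table~\ref{tab:inv} and of their conjugates. It is not the zero set of any family of invariants of positive degrees less than $14$.
\end{theorem}

\begin{proof}
Suppose that these invariants vanish at a form $f$ outside the nullcone. The same then holds for $\sigma f$, and for any transform of $f$ by $\GL_2\times\GL_2$. Since $\si(A)=\sj(A)=0$, we may assume that $A$ is $x^4$, $x^3$ or $0$. Since also $I_2=0$, Lemma~\ref{lem:initial} applies.
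\medskip

\emph{Step 1: if $A\neq0$, then $A=x^3$ and $\disc\beta_0\neq0$.}
If $A=x^4$, then $\omega_{23}$ is the only non-zero $\omega_{ik}$ with $i<k$. So $\beta_0$ and $\beta_1$ are orthogonal vectors in the symplectic plane orthogonal to $\beta_2,\beta_3$, and they are linearly dependent. Hence the initial part cannot be a multiple of $t_0^3t_1$. In the same way, if $A=x^3$, then $\beta_0$ and $\beta_2$ are dependent and $t_0^3t_2$ is excluded. In all remaining cases but one, the following invariant is non-zero.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Initial part & $A=x^4$ & $A=x^3$\\
\hline
$t_0^4$ & $\langle C_{12},A^{\otimes3}\rangle$ & see Step 2\\
$t_0^3t_1$ & excluded & $\langle C_{12},A\otimes B^{\otimes2}\rangle$\\
$t_0^3t_2$ & $\langle C_8,A^{\otimes2}\rangle$ & excluded\\
$t_0^3t_3$, $t_0t_1^3$ & $\langle C_6^{\otimes2},A^{\otimes3}\rangle$ & $\langle C_6,D\rangle$\\
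$t_1^4$ & $\langle C_4,A\rangle$ & $\langle C_4,B\rangle$\\
$t_1^3t_2$ & $\langle\He(C_4),A\rangle$ & $\langle C_4,A\rangle$\\
$t_1^3t_3$, $t_0t_2^3$ & $C_0$ & $C_0$\\
\hline
\end{tabular}
\end{center}
Indeed, $C_n(0)$ involves only the part of $\delta$ of order $6-n/2$. For $n=12,8,6,4,0$, the value $\Phi(0)$ contains respectively the terms
\[a_0^4,\qquad3a_0^3a_2,\qquad27a_0^3a_3+2a_0a_1^3,\qquad a_1^4,\qquad-4a_1^3a_3-4a_0a_2^3.\]
By~\eqref{eq:eval}, this settles all rows but the second and the sixth. For the second, if $A=x^3$, then $\langle\alpha^{\otimes4},A\otimes B^{\otimes2}\rangle=\pm3a_0^3a_1$. For the sixth, $h^2$ contains $2a_1^3a_2x$, so $C_4=cx+O(x^2)$ with $c\neq0$. Then $\langle C_4,x^3\rangle\neq0$ and $\He(C_4)(0)=-3c^2\neq0$.
\medskip

\emph{Step 2: $A=0$.}
Otherwise $A=x^3$ and $\disc\beta_0\neq0$. The $\beta_i$ then span a hyperplane, whose orthogonal line is spanned by $\beta_0$. So $f$ has rank $3$ and $f^\#=\alpha\otimes\beta_0$, where $\alpha$ spans the corresponding line for $\sigma f$. From $C_0(f^\#)=0$ we get $\disc\alpha=0$. But a hyperplane is not isotropic, so $A(\sigma f)\neq0$. Step 1 applied to $\sigma f$ gives $\disc\alpha\neq0$, a contradiction.
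\medskip

\emph{Step 3: conclusion.}
By Step 2, $\omega$ vanishes for both $f$ and $\sigma f$. So the row space and the column space of $f$ are isotropic. If $f=\alpha\otimes\beta$ has rank $1$, then $C_0=0$ shows that $\alpha$ or $\beta$ has a double root, and $f$ is in the nullcone.

So $f$ has rank $2$, and $\kappa=\lambda\otimes\lambda'$ is the product of the Pl\"ucker vectors of two Lagrangian planes. We have $\si(\lambda)=\si(\lambda')=0$ and $\sj(\lambda)\sj(\lambda')=I_6=0$. Up to $\sigma$ and a change of variables, $\lambda$ is proportional to $x^4$ or $x^3$. In the first case the plane is spanned by $x^2,x^3$, and $f$ is in the nullcone. In the second it is spanned by $x,x^3$, so $f=x\beta_1+x^3\beta_3$.

Since $C_0=0$, the monomial $t_1^3t_3$ does not occur in $\delta$. By Lemma~\ref{lem:initial} we have $\disc\beta_1\neq0$, and we may take $\beta_1=1+u^3$. The coefficient of $t_1^3t_3$ is then $-54(b_{30}+b_{33})$, and $\omega_{13}=b_{33}-b_{30}$. So $\beta_3=eu+e'u^2$ with $(e,e')\neq(0,0)$, and
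\begin{align*}
\delta&=-27t_1^4+18ee'\,t_1^2t_3^2-4(e^3+e'^3)\,t_1t_3^3+e^2e'^2\,t_3^4,\\
C_4&=-27+27ee'x^4.
\end{align*}
From $\si(C_4)=0$ we get $ee'=0$. Then $\langle C_8,C_4^{\otimes2}\rangle$ is a non-zero multiple of the coefficient of $x_1\cdots x_8$ in $C_8$. The corresponding coefficient of $\Phi$ is $a_3^2(3a_1a_3-a_2^2)$, so that of $C_8$ is $-3(e^3+e'^3)\neq0$. This contradiction proves the first assertion.
\medskip

For the second, take $f=u^2+x+x^3u^3$. Here $A=2x^3$ and the initial part is a multiple of $t_0^3t_1$, so an invariant of degree $14$ is non-zero at $f$. The monomials in $b_{02},b_{10},b_{33}$ fixed by the diagonal torus are the powers of $b_{02}^3b_{10}^6b_{33}^5$. So all invariants of degrees $1,\ldots,13$ vanish at $f$.
\end{proof}

\begin{rem}
The $G$-invariants $I+I^\sigma$ and $II^\sigma$, for $I$ in Table~\ref{tab:inv}, also define the nullcone. After raising them to a common degree, ten general linear combinations form a homogeneous system of parameters. This is a partial answer, for $p\geq5$, to the question of~\cite{blrs} on curves of rank $4$.
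\end{rem}

\subsection{Generators of $K[W_3]^G$}\label{sec:gen}

\begin{lemma}\label{lem:regular}
The sequence $I_2,\ \det f,\ \sj(A),\ \sj(A)^\sigma$ is regular in $K[W_3]^H$.
\end{lemma}

\begin{proof}
The quotient map $W_3\to\Spec K[W_3]^H$ is onto, with fibres of dimension at least $6$, and its target is Cohen--Macaulay of dimension $10$. So it suffices to show that the zero set of the sequence in $W_3$ has dimension at most $12$.

The matrices of rank at most $2$ form a set of dimension $12$. Those of rank $3$ with $I_2=0$ form a set $X$ of dimension at most $14$, since the determinant is irreducible and does not divide $I_2$. For $f\in X$, the bivector $\omega$ is non-zero and decomposable, so $A$ is the Pl\"ucker vector of a Lagrangian plane. The same holds for $\sigma f$. We get a map from $X$ to the product of two copies of the threefold $\{\si=0\}$. It is equivariant under $\mathrm{Sp}_4\times\mathrm{Sp}_4$, which is transitive on the target, so its fibres have dimension at most $8$. The equation $\sj=0$ cuts out a surface in each threefold, and $8+2+2=12$.
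\end{proof}

\begin{theorem}\label{thm:gen}
If $p\neq2,3$, the algebra $K[W_3]^G$ is generated by the invariants $[\gamma,\gamma']+[\gamma',\gamma]$ of degree at most $96$. It needs at least $65$ generators, and exactly $65$ for all but finitely many $p$.
\end{theorem}

\begin{proof}
Let $R=K[W_3]^H$, and let $J$ be the ideal generated by the invariants of Table~\ref{tab:inv} and their conjugates. Its radical is $R_+$ by Theorem~\ref{thm:null}. The quotient of $R$ by the sequence of Lemma~\ref{lem:regular} is Cohen--Macaulay of dimension $6$, and its Hilbert series has degree $-16+2+4+6+6=2$. At most four generators of $J$ have degree $14$, and the others have degree at most $12$. By Lemma~\ref{lem:koszul},
\[R_d\subset J\qquad\text{for }d>2+4\cdot14+2\cdot12=82.\]

Write $R=E\oplus O$, where $\sigma$ acts by $1$ on $E=K[W_3]^G$ and by $-1$ on $O$. The ideal $J$ is generated by homogeneous elements $e_i\in E$ and $o_i\in O$ of positive degree at most $14$. For $d>82$, taking eigenspaces gives
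\[E_d\subset\sum e_iE+\sum o_iO,\qquad O_d\subset\sum e_iO+\sum o_iE\subset E_+O.\]
If $d>96$, the second inclusion applies to the cofactors of the $o_i$ in the first. Since $o_iO\subset E_+$, we get $E_d\subset E_+^2$. So $E$ is generated in degrees at most $96$, and Proposition~\ref{prop:span} gives the generators.
\medskip

Let $\mathcal{E}$ be the algebra of $G$-invariants with coefficients in $\ZZ[1/6]$, and let $\mathcal{M}=\mathcal{E}_+/\mathcal{E}_+^2$. By Proposition~\ref{prop:span}, the minimal number of generators of $E$ is $\dim(\mathcal{M}\otimes K)$. By the above, applied to all $p\geq5$, the module $\mathcal{M}$ vanishes in degrees greater than $96$. So it is finitely generated, and it remains to see that its rank is $65$.

The generators of~\cite{bouchet} in degrees $d=2,4,\ldots,18$ number $n_d=1,2,3,4,7,10,13,14,11$. Expanding shows that $\prod(1-t^d)^{-n_d}\equiv P_2/Q$ modulo $t^{20}$. So they satisfy no relation of degree at most $18$, and they form a basis of $\mathcal{M}\otimes\mathbb{Q}$.
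\end{proof}

\begin{rem}
The primes $p\geq5$ for which $65$ generators do not suffice are exactly those dividing the order of the torsion of $\mathcal{M}$. They can be found by linear algebra in degrees at most $96$.
\end{rem}

\subsection{Characteristics $2$ and $3$}

From now on $p$ is arbitrary.

\begin{theorem}\label{thm:cm}
The algebra $K[W_3]^G$ is Cohen--Macaulay if and only if $p\neq2,3$.
\end{theorem}

\begin{proof}
One direction is in Proposition~\ref{prop:span}. Let $p\in\{2,3\}$, and suppose that $K[W_3]^G$ is Cohen--Macaulay. Let $F$ be the part of degree $0$ of $K[W_3]^G[1/\Delta]$. Then $F[\Delta^{\pm1}]$ is a direct summand of its finite extension $K[W_3]^G[1/\Delta]$, so $F$ is Cohen--Macaulay. Now $\Spec F$ is the coarse moduli space of curves of rank $4$. Its completed local ring at $\CC$ is $S^{\Aut\CC}$, where $S=K[[\tau_1,\ldots,\tau_9]]$ is the universal deformation ring of $\CC$. We will contradict Lemma~\ref{lem:kemper}.
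\medskip

For a prime $\ell$, the elements $g$ of order $\ell$ in $\Aut(\PP^1\times\PP^1)$ form finitely many conjugacy classes. Suppose that $g$ preserves the two rulings. A non-trivial element of $\mathrm{PGL}_2$ has eigenspaces of dimension at most $2$ in $V_3$, so $g$ has eigenspaces of dimension at most $8$ in $W_3$. Its centralizer has dimension at least $2$ and acts with finite stabilizers on the smooth curves fixed by $g$. These curves therefore have at most $7-2=5$ moduli. If $g$ exchanges the rulings, it is conjugate to $\sigma$, and the same count gives at most $9-3=6$ moduli.

So every non-trivial automorphism of $\CC$ has a fixed locus of codimension at least $3$ in $\Spec S$. It remains to find a curve of rank $4$ such that $\Aut\CC$ maps onto $\ZZ/p\ZZ$.
\medskip

For $p=2$, take $f=P(x+u,xu)$, where $P$ is a general plane cubic. The curve is smooth off the diagonal, where the map to $\PP^2$ is \'etale. Being singular at a given point of the diagonal imposes two independent linear conditions on $P$, so the curve is smooth there too. It is fixed by $\sigma$, so the action of $\Aut\CC$ on the two rulings gives the surjection.

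For $p=3$, take the curve
\[u^3-u=\psi(x)=\frac{c_0}x+\frac{c_1}{x-1}+c_\infty x\]
with general coefficients. It is smooth of bidegree $(3,3)$, and its projection to $x$ is Galois. The zeros of $\psi'$ are simple, so the projection to $u$ has a point of ramification index $2$ and is not Galois. Every automorphism thus preserves both rulings and normalizes the translations of $u$ by $\mathbb{F}_3$. It has the form $(x,u)\mapsto(\theta(x),\pm u+c)$, where $\psi\circ\theta\mp\psi$ is constant. The homography $\theta$ permutes the three poles. It cannot move one, since this would impose a linear relation between two of the coefficients. Hence $\theta$ is the identity and $\Aut\CC=\ZZ/3\ZZ$.
\end{proof}

\subsection{Classification in every characteristic}

Let $U\subset W_3$ be the set of smooth forms, and let $T\subset H$ be the diagonal torus. A \emph{frame} of $f\in U$ is a tuple $(\xi,\xi',\eta,\eta')$ of points of $\PP^1$, with $\xi\neq\xi'$ and $\eta\neq\eta'$, such that
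\begin{equation}\label{eq:slice}
b_{00}=b_{01}=b_{30}=b_{13}=0
\end{equation}
once the tuple has been moved to $(0,\infty,0,\infty)$ by an element of $H$. This element is unique up to $T$. Smoothness at $(0,0)$ forces $b_{10}\neq0$. For the eleven remaining coefficients we set
\[z_{ij}=b_{ij}\,b_{10}^{2i-3},\]
and we give $z_{ij}$ the weight $j-3i+3$:
\begin{center}
\begin{tabular}{|c|ccccccccccc|}
\hline
$ij$ & 03 & 02 & 12 & 11 & 23 & 22 & 21 & 20 & 33 & 32 & 31\\
\hline
weight & 6 & 5 & 2 & 1 & 0 & $-1$ & $-2$ & $-3$ & $-3$ & $-4$ & $-5$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:frames4}
These data form a system of frames of degree $72$ for the action of $H$ on $U$.
\end{lemma}

\begin{proof}
The equations $b_{00}=b_{01}=0$ say that $(\xi,\eta)$ lies in the ramification scheme of the first projection. This projection is separable, as it has prime degree and $\CC$ is not rational. So they define a relative Cartier divisor of degree $12$ on the universal curve, which is finite and flat over $U$. The coefficient $b_{10}$ is invertible on it.

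Locally on this divisor, choose one pair $(\xi',\eta')$. The other pairs are obtained by the substitutions $x\mapsto x/(1+\rho x)$ and $u\mapsto u/(1+\tau u)$. The last two equations of~\eqref{eq:slice} become
\[b_{10}\rho^2+b_{20}\rho+b_{30}=0,\qquad\sum_{j=0}^3(b_{1j}+3\rho b_{0j})\,\tau^{3-j}=0.\]
Both have leading coefficient $b_{10}$, so they define a finite flat cover of degree $6$.

An element $(s,t)\in T$ multiplies $b_{ij}$ by $s^{3-2i}t^{3-2j}$. It therefore multiplies $z_{ij}$ by $t^{-2(j-3i+3)}$, and $z$ is well defined up to $\Gm$. Since the curve contains neither $\{x=0\}$ nor $\{x=\infty\}$, we have $(b_{02},b_{03})\neq0$ and $(b_{31},b_{32},b_{33})\neq0$. This gives (F1). Using $s$ we can make $b_{10}=1$, and then $z_{ij}=b_{ij}$. This gives (F2).
\end{proof}

Let $\chi_f$ be the polynomial attached to this system in Section~\ref{sec:frames}, and set $\Xi_f=\chi_f\,\chi_{\sigma f}$. It has degree $144$, and its construction makes sense over $\ZZ[1/\Delta]$. Each $\mu_k$ is homogeneous in $f$, so the coefficients of $\Xi_f$ are homogeneous elements of $K[W_3]^G[1/\Delta]$.

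\begin{theorem}\label{thm:rank4}
Let $p\geq0$ be arbitrary.
\begin{enumerate}
\item Two smooth forms $f,f'\in W_3$ define isomorphic curves if and only if there is $c\in K^\times$ such that $I(f')=c^{\deg I}I(f)$ for every coefficient $I$ of $\Xi$.
\item Let $p>0$, and let $\mathcal{B}$ be the algebra generated by these coefficients and by $\Delta^{\pm1}$. Then
\[K[W_3]^G=\{I\in K[W_3]~|~I^{p^k}\in\mathcal{B}\text{ for some }k\geq0\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (1) says that $\Xi_{f'}=\Xi_{cf}$. By Proposition~\ref{prop:frames}, this holds if and only if $f'\in G(cf)$.

For (2), let $\Sigma\subset U$ be defined by~\eqref{eq:slice}. It meets every orbit, so restriction embeds $K[U]^G$ in $K[\Sigma]^T$. By Lemma~\ref{lem:torus}, the latter algebra is generated by the $\mu_k$ and $1/\Delta$. Each $\mu_k$ is a root of a monic polynomial over $\mathcal{B}$, obtained from $\Xi$ by setting $Z_k=1$ and $Z_l=0$ for $l\neq0,k$. So $K[U]^G$ is finite over $\mathcal{B}$.

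The map $\Spec K[U]^G\to\Spec\mathcal{B}$ is injective on $K$-points, since $\mathcal{B}$ separates the orbits in $U$. It is thus a finite universal homeomorphism, and every element of $K[U]^G$ has a $p^k$-th power in $\mathcal{B}$~\cite[Proposition 6.6]{kollar}. Conversely, a polynomial with an invariant $p^k$-th power is invariant.
\end{proof}

Any linear factor of $\Xi_f$ gives the values of the $\mu_k$ at a frame. These determine $z$ up to $\Gm$, hence an equation of the curve. So every curve can be reconstructed from $\Xi_f$ over $K$, whatever its automorphisms. The polynomial $\Xi$ has many coefficients, but the usual dimension count for separating sets~\cite{dufresne} shows that a few values suffice.

\begin{cor}
Let $\Psi_f=\prod_c\Xi_{cf}$, where $c$ runs over the roots of $c^{34}\Delta(f)=1$ with multiplicity. In every characteristic, the values of $\Psi_f$ at $19$ general points of $K^{N+1}$ are absolute invariants which classify the curves of rank $4$.
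\end{cor}

\begin{proof}
The polynomial $\Psi_f$ depends only on the curve, and it determines the curve by Proposition~\ref{prop:frames}. The pairs of non-isomorphic curves form a variety of dimension $18$. For each pair, the tuples of $19$ points at which the two polynomials agree form a set of codimension at least $19$. So a general tuple works for all pairs.
\end{proof}

\section{Case of rank $3$}\label{sec:rank3}

Let $U$ now be the variety of smooth forms $w^3+f_2w^2+f_4w+f_6$. We attach to $f\in U$ two binary forms without common zero, and take a zero of each as a frame. The coefficient of $x^i$ in an element of $V_k$ is given the weight $k-2i$, and $\Gm$ is the diagonal torus of $\SL_2$.

\subsection{Characteristic different from $2$}

Consider the scheme of pairs $(q,r)\in V_2\times V_3$ such that $f|_{w=q}=r^2$. For such a pair, replacing $w$ by $w+q$ turns $f$ into
\[w^3+g_2w^2+g_4w+r^2.\]
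The forms $r$ and $g_4$ have no common zero in $\PP^1$, since such a zero would give a singular point with $w=0$.

\begin{lemma}
This scheme is finite and \'etale of degree $240$ over $U$.
\end{lemma}

\begin{proof}
The differential of the equations is the map $V_2\oplus V_3\to V_6$ given by $(\dot q,\dot r)\mapsto g_4\dot q-2r\dot r$. It is bijective because $r$ and $g_4$ are coprime, so the scheme is \'etale over $U$. It then suffices to show that every fibre has $240$ points.

The planes $w=q$ are those which avoid the vertex. The form $f|_{w=q}$ is a square if and only if the plane cuts out a divisor $2\Theta$ on $\CC$, and $\Theta$ is then a theta characteristic. A plane through the vertex cuts out two members of the unique $g^1_3$ of $\CC$, and their sum is divisible by $2$ only if they are equal. So the possible $q$ correspond to the effective theta characteristics other than the $g^1_3$, that is, to those with $h^0=1$. By Clifford's theorem these are all the odd ones, and there are $120$ of them~\cite{mumford}. Each $q$ gives two values of $r$.
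\end{proof}

A frame of $f$ consists of a pair $(q,r)$, a zero $\xi$ of $r$ and a zero $\xi'$ of $g_4$. Frames form a finite flat cover of $U$ of degree $240\cdot3\cdot4=2880$. Move $(\xi,\xi')$ to $(0,\infty)$ by $\SL_2$, and let $z$ be the vector of coefficients of $g_2$, $g_4$ and $r$. The constant term of $g_4$, of weight $4$, and the coefficient of $x^3$ in $r$, of weight $-3$, are non-zero. So (F1) holds, and (F2) is clear.

The coefficients of $r$ are the only ones of odd weight. Each $\mu_k$ therefore contains an even number of them, and it is homogeneous of integral degree in $f$.

\subsection{Characteristic $2$}

Exactly one substitution $w\mapsto w+q$, namely $q=f_2$, brings $f$ to the form $w^3+f_4w+f_6$. We work with this form and the group $\SL_2$. For even $k$, the derivative is an equivariant map $V_k\to V_{k-2}$ in characteristic $2$. Hence
\[g_8=f_4f_4'^2+f_6'^2\in V_8\]
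is a covariant. It has no zero in common with $f_6$. Indeed, above a common zero, the point with $w^2=f_4$ would satisfy
\[f=w(w^2+f_4)+f_6=0,\qquad\partial_wf=w^2+f_4=0,\qquad(\partial_xf)^2=g_8=0.\]

A frame of $f$ consists of a zero $\xi$ of $f_6$ and a zero $\xi'$ of $g_8$. Frames form a finite flat cover of degree $48$. Move $(\xi,\xi')$ to $(0,\infty)$, and let $z$ be the vector of coefficients of $f_4$ and $f_6$. The coefficient of $x^6$ in $f_6$ is non-zero and has weight $-6$. Since $g_8(0)\neq0$, one of $f_4(0)$ and $f_6'(0)$ is non-zero, and both have weight $4$. So (F1) holds, and (F2) is again clear.

\subsection{Classification}

In both cases let $\chi_f$ be the polynomial of Section~\ref{sec:frames}. Its coefficients are homogeneous regular functions on $U$, invariant under $\SL_2\ltimes V_2$.

\begin{theorem}\label{thm:rank3}
Let $p\geq0$ be arbitrary. Two forms $f,f'\in U$ define isomorphic curves of rank $3$ if and only if there is $c\in K^\times$ such that $I(f')=c^{\deg I}I(f)$ for every coefficient $I$ of $\chi$.
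\end{theorem}

\begin{proof}
The condition says that $\chi_{f'}=\chi_{c*f}$. By Proposition~\ref{prop:frames}, this holds if and only if $f'$ lies in the orbit of $c*f$.
\end{proof}

\appendix
\section{Table of invariants}

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
Degree & Invariants\\
\hline
2 & $I_2$\\
\hline
4 & $\det f$,\quad $\si(A)$,\quad $C_0$\\
\hline
6 & $\sj(A)$,\quad $I_6$,\quad $\langle C_4,A\rangle$\\
\hline
8 & $\si(C_4)$,\quad $\langle C_4,B\rangle$,\quad $\langle C_8,A^{\otimes2}\rangle$\\
\hline
10 & $\langle C_{12},A^{\otimes3}\rangle$,\quad $\langle C_6,D\rangle$,\quad $\langle\He(C_4),A\rangle$\\
\hline
12 & $\langle C_8,C_4^{\otimes2}\rangle$,\quad $C_0(f^\#)$\\
\hline
14 & $\langle C_{12},A\otimes B^{\otimes2}\rangle$,\quad $\langle C_6^{\otimes2},A^{\otimes3}\rangle$\\
\hline
\end{tabular}
\medskip
\caption{$H$-invariants which, with their conjugates, define the nullcone for $p\neq2,3$}
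\label{tab:inv}
\end{table}

\end{document}
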